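\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage[left=30mm,right=30mm,bottom=25mm,top=25mm,includefoot]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Br}{\mathrm{Brun}}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
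\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\wh}{\widehat}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Action of endomorphisms of pure braid groups]{Action of endomorphisms of discrete and pro-$p$ pure braid groups on homotopy groups of two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group $\pi_n(S^2)$ is the quotient of a group of cycles by a group of boundaries, both contained in the pure braid group $P_n$. Alekseev, Ionin, and Mikhailov showed that these subgroups are characteristic. We prove that they are fully invariant, and that their closures are fully invariant in every pro-$p$ completion of $P_n$. Each endomorphism acts on the homotopy group by a scalar, which we compute for any number of strands. In particular, we prove the conjecture of Alekseev, Ionin, and Mikhailov on the action of automorphisms.
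\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the symmetries of a description of the homotopy groups of $S^2$ in terms of braids.

Let $P_n$ be the pure braid group, and let $\Br_n\subseteq P_n$ be the group of \emph{Brunnian} braids, that is, the intersection of the kernels of the strand removals $d_1,\ldots,d_n\colon P_n\to P_{n-1}$. Berrick, Cohen, Wong, and Wu \cite{BCWW06} define one more homomorphism $\partial_n\colon P_n\to P_{n-1}$ and show that the groups
\[
\Z_n:=\Br_n\cap\Ker(\partial_n),\qquad \Bd_n:=\partial_{n+1}(\Br_{n+1})
\]
satisfy $\Z_n/\Bd_n\cong\pi_n(S^2)$. Building on work of Li and Wu \cite{LW09}, Alekseev, Ionin, and Mikhailov \cite[Theorem~1.1]{AIM} prove that $\Z_n$ and $\Bd_n$ are characteristic in $P_n$. They compute the resulting homomorphism $r_n\colon\mathrm{Aut}(P_n)\to\mathrm{Aut}(\pi_n(S^2))$ for $n\le5$ and propose a general answer \cite[Conjecture~6.1]{AIM}.

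We replace automorphisms by arbitrary endomorphisms, and we allow these to be defined only on the pro-$p$ completion $\wh P_n$, where $p$ is any prime. Homomorphisms of pro-$p$ groups are assumed continuous. Let $\wh\Z_n$ and $\wh\Bd_n$ be the closures of $\Z_n$ and $\Bd_n$ in $\wh P_n$. Their quotient is $\pi_n(S^2)\otimes\ZZ_p$ (Lemma~\ref{Closures}). Recall that a subgroup is \emph{fully invariant} if every endomorphism maps it into itself.

\begin{theorem}\label{Theorem1}
For any $n\ge2$, the subgroups $\Z_n$ and $\Bd_n$ are fully invariant in $P_n$, and the subgroups $\wh\Z_n$ and $\wh\Bd_n$ are fully invariant in $\wh P_n$. Moreover, for $n\ge4$, an endomorphism of $P_n$ or $\wh P_n$ either is trivial on $\Z_n$ or induces an automorphism of the quotient by the center.
\end{theorem}

Thus endomorphisms act on $\pi_n(S^2)$ and on $\pi_n(S^2)\otimes\ZZ_p$. For $n=2$ the action is tautological, and for $n=3$ it is given by a determinant (see the beginning of Section~\ref{Proof1}). In the remaining cases, it can be read off from the images of the standard braids $A_{i,j}$, $0\le i<j\le n$.

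\begin{theorem}\label{Theorem2}
Let $n\ge4$, and let $f$ be an endomorphism of $P_n$ (respectively, $\wh P_n$) that is non-trivial on $\Z_n$. There are a unique permutation $\tau$ of $\{0,1,\ldots,n\}$ and a unique unit $\lambda$ of $\ZZ$ (respectively, $\ZZ_p$) such that, for all $i\ne j$,
\[
f(A_{i,j})\equiv A_{\tau(i),\tau(j)}^{\lambda}
\]
modulo the center and the commutator subgroup. The endomorphism $f$ acts on $\pi_n(S^2)$ (respectively, $\pi_n(S^2)\otimes\ZZ_p$) as multiplication by $\sgn(\tau)\lambda^2$.
\end{theorem}

Part (1) of the next statement is the conjecture of \cite{AIM}. Here $\Psi_{\sigma_i}$ is the conjugation by an Artin generator, and $w_n$ is the automorphism from \cite{BNS18}, recalled in Section~\ref{Prelim}.

\begin{corollary}\label{Corollary1}
\leavevmode
\begin{enumerate}
\item For $n\ge3$, one has $\mathrm{Im}(r_n)=\{\id,-\id\}$ and $r_n(w_n)=r_n(\Psi_{\sigma_i})=-\id$ for all $i$.
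\item For $n\ge4$, the maps induced by endomorphisms of $P_n$ are precisely the multiplications by $0,1,-1$. Those induced by endomorphisms of $\wh P_n$ are precisely the multiplications by $0$ and $\pm\lambda^2$, where $\lambda\in\ZZ_p^\times$.
\end{enumerate}
\end{corollary}

Several earlier results are close to ours. The action of braids on Milnor's construction $F[S^1]$ was studied by Wu \cite{Wu02}, and our computation of the sign (Lemma~\ref{Sign}) follows his idea. Bell and Margalit \cite{BM07} describe the injective endomorphisms of $P_n$, and Cohen, Falk, and Randell \cite{CFR} describe its epimorphisms onto free groups. Irreducible homomorphisms between full braid groups have recently been treated by De Pool, Huxford, Minahan, and Schillewaert \cite{DHMS}. Hoshi, Minamide, and Mochizuki \cite{HMM22} prove that \emph{automorphisms} of $\wh P_n$ modulo its center permute the kernels of the forgetful maps.

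The main difficulty here is that our endomorphisms need not be injective or have open image, and that the Nielsen--Thurston theory is not available for $\wh P_n$. We use Gaudin subalgebras of the Malcev Lie algebra instead, followed by a computation in a completed group algebra over $\FF_p$.

\section{Preliminaries}\label{Prelim}

We keep the notation of \cite{AIM}. The braids $A_{i,j}=A_{j,i}$, $1\le i<j\le n$, are the standard generators of $P_n$, and $A_{0,j}=A_{j,0}:=(A_{1,j}A_{2,j}\cdots A_{n,j})^{-1}$, where $A_{j,j}=1$. One has $\partial_n(A_{i,j})=A_{i-1,j-1}$ for $1\le i<j\le n$. The automorphism $w_n$ fixes $A_{i,j}$ for $1\le i<j<n$ and sends $A_{i,n}$ to a conjugate of $A_{0,i}$ for $1\le i<n$. By \cite[Proposition~3.3]{AIM}, for $n\ge3$,
\begin{equation}\label{BdFormula}
\Bd_n=[\ncl{A_{0,1}},\ldots,\ncl{A_{0,n}}]_S,
\end{equation}
the product of the iterated commutator subgroups of these normal closures, taken in all orders. Also, $\Z_n\subseteq[P_n,P_n]$ for $n\ge3$.

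\subsection{Mapping class groups of the sphere}

For a finite set $X\subset S^2$ with $|X|\ge3$, let $\Gamma_X$ be the pure mapping class group of $(S^2,X)$. It is trivial if $|X|=3$. For $|X|\ge4$, let $K_x$ be the kernel of the map $\Gamma_X\to\Gamma_{X\setminus x}$ that forgets $x$. We write $T_{x,y}$ for the Dehn twist about any curve that cuts off the pair $\{x,y\}$. The Birman exact sequence \cite[Section~4.2]{FM12} gives the following facts.
\begin{itemize}
\item[(K1)] The group $K_x$ is the fundamental group of $S^2\setminus(X\setminus x)$ based at $x$. It is generated by suitable twists $T_{x,y}$, one for each $y\ne x$, with the single relation that their product is trivial.
\item[(K2)] If $|X|\ge5$, then $K_x\cap K_y$ is the normal closure of $T_{x,y}$ in $K_x$, and $K_xK_y$ is the kernel of the map that forgets both $x$ and $y$.
\item[(K3)] If $|X|\ge5$, then the centralizer of $T_{x,y}$ in $K_xK_y$ maps onto $K_xK_y/K_x$.
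\end{itemize}
For (K3), push the disc containing $x$ and $y$ along a loop.

The Birman sequence splits, and $\Gamma_X$ acts trivially on the abelianization of $K_x$. Consequently (see \cite{FR85}), the lower central quotients of $\Gamma_X$ are torsion-free, $\Gamma_X$ embeds in its pro-$p$ completion $\wh\Gamma_X$, and the sequence stays exact after completion. So (K1)--(K3) hold in the pro-$p$ sense for the closures $\wh K_x$, and $K_x=\Gamma_X\cap\wh K_x$. Both $\Gamma_X$ and $\wh\Gamma_X$ have trivial center.

From now on, $X=\{0,1,\ldots,n\}$ and $\Gamma=\Gamma_X$, where $0$ labels the point at infinity. The quotient of $P_n$ by its center is $\Gamma$, and the image of $A_{x,y}$ is a twist $T_{x,y}$. Together with the exponent sum of $A_{1,2}$, the quotient map gives isomorphisms
\begin{equation}\label{Splitting}
P_n\cong\Gamma\times\ZZ,\qquad \wh P_n\cong\wh\Gamma\times\ZZ_p.
\end{equation}
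For $n\ge3$, we thus regard $\Z_n$ and $\Bd_n$ as subgroups of $[\Gamma,\Gamma]$. An endomorphism $f$ of $P_n$ agrees on $[\Gamma,\Gamma]$ with its component $\Gamma\to\Gamma$. If this component is an automorphism, then $f$ preserves the center and induces this automorphism on the quotient. The same holds for $\wh P_n$. It therefore suffices to study endomorphisms of $\Gamma$ and $\wh\Gamma$.

Let $\mathcal M$ be the group of automorphisms of $\Gamma$ induced by orientation-preserving homeomorphisms of $S^2$ that preserve the set $X$. Such homeomorphisms realize all permutations of $X$. By \eqref{Splitting} and \cite[Theorem~1.1]{AIM}, the group $\mathcal M$ preserves $\Z_n$ and $\Bd_n$, and hence their closures.

\subsection{Lie algebras}

Let $\ft_X$ be the graded complex Lie algebra with generators $t_{xy}=t_{yx}$, $x\ne y$, and relations
\[
[t_{ab},t_{cd}]=0,\qquad [t_{ab},t_{ac}+t_{bc}]=0\qquad(a,b,c,d\text{ distinct}).
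\]
Let $\fg_X$ be the degree completion of its quotient by the relations $\sum_{y\ne x}t_{xy}=0$, $x\in X$, and let $V$ be the degree one part of $\fg_X$. Forgetting $x$ means setting all $t_{xy}$ equal to zero. The kernel of $\ft_X\to\ft_{X\setminus x}$ is the free Lie algebra on the $t_{xy}$. The kernel $\fk_x$ of $\fg_X\to\fg_{X\setminus x}$ is the completed Lie algebra on the $t_{xy}$ with the single relation $\sum_y t_{xy}=0$ (see \cite{Koh85,Iha92}). In particular, for $|X|\ge5$, the intersection $\fk_x\cap\fk_y$ is the closed ideal generated by $t_{xy}$.

By Kohno's theorem \cite{Koh83}, the monodromy of the Knizhnik--Zamolodchikov connection identifies the complex Malcev Lie algebra of $\Gamma_X$ with $\fg_X$. This identification commutes with forgetting points. Each quotient of $\wh\Gamma_X$ by a term of its lower central series is an open subgroup of the corresponding unipotent group over $\QQ_p$. After fixing an embedding $\QQ_p\subset\CC$, we obtain an injection
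\[
\log\colon\wh\Gamma_X\to\fg_X
\]
that takes products to Campbell--Hausdorff products. Any homomorphism $f\colon\wh\Gamma_X\to\wh\Gamma_Y$ induces a continuous homomorphism $f_*\colon\fg_X\to\fg_Y$ with $\log\circ f=f_*\circ\log$. The set $\log K_x$ generates $\fk_x$ topologically.

\subsection{Leading terms}

Let $F$ be a free pro-$p$ group of finite rank. Filter $\FF_p[[F]]$ by the powers of the augmentation ideal. The associated graded algebra is the free associative algebra on $H_1(F;\FF_p)$. For $u\in F\setminus\{1\}$, denote by $\lt(u)$ the leading term of $u-1$. We need two facts.
\begin{itemize}
\item[(L1)] The centralizer of a non-scalar element of a free associative algebra is commutative \cite{Ber69}.
\item[(L2)] A non-abelian subgroup of $F$ has two elements whose leading terms do not commute.
\end{itemize}
Indeed, the leading terms of a subgroup span a graded restricted subalgebra of a free restricted Lie algebra. This subalgebra is free by Witt's theorem \cite{Wit56}. If it is abelian, then it has at most one generator, and the closure of the subgroup is procyclic.

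\section{Expressions for \texorpdfstring{$\wh\Z_n$ and $\wh\Bd_n$}{the closures of cycles and boundaries}}

Let $G_q:=\Ker(d_{q+1}\colon P_{q+1}\to P_q)$ and $g_i:=A_{i,q+1}$, so that
\[
G_q=\langle g_0,\ldots,g_q\mid g_0g_1\cdots g_q=1\rangle.
\]
The homomorphisms $d_0:=\partial_{q+1}$ and $d_1,\ldots,d_q$ map $G_q$ to $G_{q-1}$. They are the faces of a simplicial group $G$:
\[
d_i(g_j)=\begin{cases}g_j,&j<i;\\1,&j=i;\\g_{j-1},&j>i,\end{cases}
\qquad
s_i(g_j)=\begin{cases}g_j,&j<i;\\g_ig_{i+1},&j=i;\\g_{j+1},&j>i.\end{cases}
\]
The free generators $c_i:=g_0\cdots g_{i-1}$, $1\le i\le q$, together with $1$, form a simplicial circle. Thus $G$ is Milnor's construction $F[S^1]$, whose classifying space is $S^2$. Its Moore cycles and boundaries in degree $n-1$ are $\Z_n$ and $\Bd_n$ (see \cite{BCWW06} and \cite[Appendix]{AIM}). Let $\wh G$ be the degreewise pro-$p$ completion of $G$.

\begin{lemma}\label{Closures}
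The Moore cycles and boundaries of $\wh G$ in degree $n-1$ are $\wh\Z_n$ and $\wh\Bd_n$, and $\wh\Z_n/\wh\Bd_n\cong\pi_n(S^2)\otimes\ZZ_p$.
\end{lemma}
\begin{proof}
Applying the operations
\begin{equation}\label{Retraction}
u\longmapsto u\cdot s_{i-1}(d_iu)^{-1}
\end{equation}
for $i=n,n-1,\ldots,1$ gives a continuous retraction of $\wh G_n$ onto $\bigcap_{i\ge1}\Ker(d_i)$. It maps $G_n$ into $\Br_{n+1}$. So $\Br_{n+1}$ is dense in this intersection, and the group of boundaries is $\wh\Bd_n$. For a connected free simplicial group with finitely many generators in each degree, the natural map $\pi_q(G)\otimes\ZZ_p\to\pi_q(\wh G)$ is an isomorphism \cite{Qui69}. Hence $\Z_n$ is dense in the group of cycles, and the lemma follows.
\end{proof}

For $n\ge4$, the projection $P_n\to\Gamma$ identifies $G_{n-1}$ with $K_n$. By (K2), inside this group,
\begin{equation}\label{Faces}
\Ker(d_i)=K_n\cap K_i,\qquad \Z_n=\bigcap_{x\in X}K_x,
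\end{equation}
and the same holds for the closures.

The rest of this section applies to both $G$ and $\wh G$. Call an endomorphism $\varphi$ of $G_q$ \emph{admissible} if it maps each $\Ker(d_i)$ into itself or, equivalently, if $d_i\varphi(g_i)=1$ for all $i$. In this case there are admissible endomorphisms $\varphi^{(i)}$ of $G_{q-1}$ with $d_i\varphi=\varphi^{(i)}d_i$. Put $L\varphi:=\varphi^{(q)}$.

For $q\ge1$, define $h\colon G_q\to G_{q+1}$ by
\[
h(g_0)=g_0g_1g_0^{-1},\qquad h(g_1)=g_0g_2,\qquad h(g_i)=g_{i+1}\quad(i\ge2).
\]
Let $\kappa$ be the automorphism $g_0\mapsto g_0g_1g_0^{-1}$, $g_1\mapsto g_0$ of $G_q$ that fixes the other generators. Evaluation on the generators shows that
\begin{equation}\label{FacesOfH}
d_0h=\id,\qquad d_1h=s_0d_0,\qquad d_2h=\kappa,\qquad d_jh=hd_{j-1}\quad(j\ge3).
\end{equation}

\begin{lemma}\label{Extension}
Let $\varphi$ be an admissible endomorphism of $G_q$, $q\ge1$. The formulas
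\[
g_0\mapsto s_0\varphi(g_0)\cdot h\varphi(g_0)^{-1},\qquad g_1\mapsto h\varphi(g_0),\qquad g_{i+1}\mapsto s_0\varphi(g_i)\quad(i\ge1)
\]
define an admissible endomorphism $E\varphi$ of $G_{q+1}$ with $(E\varphi)^{(0)}=\varphi$. If $q\ge2$, then $LE\varphi=EL\varphi$.
\end{lemma}
\begin{proof}
The product of the listed images is $s_0\varphi(g_0\cdots g_q)=1$. Admissibility and the equality $(E\varphi)^{(0)}=\varphi$ follow from $d_0s_0=d_0h=\id$, $d_1h=s_0d_0$, and $d_{i+1}s_0=s_0d_i$ for $i\ge1$. The last claim follows from $d_{q+1}s_0=s_0d_q$ and $d_{q+1}h=hd_q$.
\end{proof}

\begin{corollary}\label{AdmissiblePreserves}
An admissible endomorphism maps cycles to cycles and boundaries to boundaries.
\end{corollary}
\begin{proof}
For cycles this is clear. If $u\in G_{q+1}$ is killed by $d_1,\ldots,d_{q+1}$, then so is $(E\varphi)(u)$, and $\varphi(d_0u)=d_0(E\varphi)(u)$.
\end{proof}

\section{Proof of Theorem \ref{Theorem1}}\label{Proof1}

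For $n=2$, one has $\Z_2=P_2$ and $\Bd_2=1$. For $n=3$, the group $\Gamma$ is free of rank two, and $\Z_3=\gamma_2\Gamma$ by \cite[Section~5]{AIM}, where $\gamma_i$ denotes the lower central series. By \eqref{BdFormula}, $\Bd_3\subseteq\gamma_3\Gamma$. Since $\Z_3/\Bd_3$ and $\gamma_2\Gamma/\gamma_3\Gamma$ are both infinite cyclic, $\Bd_3=\gamma_3\Gamma$. So these subgroups and their closures are fully invariant, and an endomorphism acts on the quotient by its determinant on the abelianization of $\Gamma$ or $\wh\Gamma$.

From now on, $n\ge4$ and $m:=|X|=n+1$.

Firstly, we show that $f_*$ is injective on $V$ unless $f$ is trivial on $\Z_n$.

\begin{lemma}\label{Linear}
A closed ideal of $\fg_X$ that contains a non-zero element of $V$ contains $\log\Z_n$.
\end{lemma}
\begin{proof}
The \emph{support} of a Lie monomial in the $t_{ab}$ is the set of indices occurring in it. The logarithms of the elements of $K_0\cap K_j$ lie in the closed ideal generated by $t_{0j}$. By \eqref{BdFormula} and the Campbell--Hausdorff formula, $\log\Bd_n$ lies in the closed span of the monomials with support $X$. So does $\log\Z_n$, because $\pi_n(S^2)$ is finite. Let $I$ be the preimage of the given ideal in $\ft_X$. It suffices to show that $I$ contains all monomials with support $X$.

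For $S\subseteq X$ with $|S|\ge2$, let $\fm_S\subseteq\ft_S\subseteq\ft_X$ be the span of the monomials with support $S$ and degree $|S|-1$. Fix $o\in S$ and put $\xi_a:=t_{oa}$. An element of $\fm_S$ vanishes when any point of $S$ is forgotten. So it lies in the free Lie algebra on the $\xi_a$, $a\in S\setminus o$, and vanishes when any $\xi_a$ is set to zero. Hence $\fm_S$ is the space of multilinear Lie polynomials in these $\xi_a$.

\emph{Step 1: $\fm_S\subseteq I$ for some four-element set $S$.} Let $v=\sum v_{ab}t_{ab}\in I$ have non-zero image in $V$. With at least five points, $V\cap\fk_x\cap\fk_y=\CC t_{xy}$, so $V\cap\bigcap_x\fk_x=0$. Forgetting points one at a time, we find $S=\{o,a,b,c\}$ such that $v$ has non-zero image in $\fg_S$. This means that the numbers
\[
v_a:=v_{oa}+v_{bc},\qquad v_b:=v_{ob}+v_{ac},\qquad v_c:=v_{oc}+v_{ab}
\]
are not all equal. The operators $\ad t_{oa}$ and $\ad t_{bc}$ commute. Their product kills every generator except possibly $t_{ob},t_{oc},t_{ab},t_{ac}$, and it kills $t_{ob}+t_{oc}$, $t_{ob}+t_{ab}$, and $t_{ab}+t_{ac}$. Therefore,
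\[
[t_{oa},[t_{bc},v]]=(v_b-v_c)\,[t_{oa},[t_{bc},t_{ob}]]=(v_b-v_c)\,[\xi_a,[\xi_b,\xi_c]].
\]
Permute $a,b,c$ cyclically. At least two of the three coefficients are non-zero, and any two of the three brackets span $\fm_S$ by the Jacobi identity.

\emph{Step 2: $\fm_X\subseteq I$.} Suppose that $\fm_S\subseteq I$ and $x\notin S$. The space $\fm_{S\cup x}$ is spanned by the left-normed multilinear monomials that begin with $\xi_x$, and
\[
[\xi_x,\xi_a,\xi_b,\ldots]=-\bigl[t_{ax},[\xi_a,\xi_b,\ldots]\bigr]\in I.
\]
Add the points of $X$ one at a time.

\emph{Step 3: every monomial with support $S$ lies in the ideal $J_S$ of $\ft_S$ generated by $\fm_S$.} We use induction on $|S|$, the case $|S|=2$ being clear. It suffices to treat a non-zero left-normed monomial no proper initial segment of which has support $S$. It has the form $[u,t_{ax}]$, where $x$ does not occur in $u$. Then $a$ occurs in $u$, since otherwise the bracket vanishes. So $u$ has support $S\setminus x$, and $u\in J_{S\setminus x}$. The subalgebra generated by the $t_{bx}$, $b\in S\setminus x$, is an ideal of $\ft_S$. Its centralizer modulo $J_S$ is an ideal containing $\fm_{S\setminus x}$, and hence containing $u$. Thus $[u,t_{ax}]\in J_S$.

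Steps 2 and 3 complete the proof.
\end{proof}

Secondly, we locate the images of the ideals $\fk_x$. For $S\subsetneq X$ with $|S|\ge3$, let $V_S$ be the kernel of the forgetful map $V\to\fg_S$. It is spanned by the $t_{xa}$ with $x\notin S$, and $V_S=V$ if $|S|=3$.

The next lemma combines Gaudin subalgebras (see \cite{AFV11}) with the classical observation that a product of positive powers of linear functions has a critical point in each bounded chamber (see \cite{Var95}).

\begin{lemma}\label{Gaudin}
Every linear functional on $V_S$ vanishes on some abelian subspace of $V_S$ of dimension $m-|S|$.
\end{lemma}
\begin{proof}
The abelian subspaces of this dimension form a projective variety, so the functionals with the required property form a Zariski closed set. Fix $o\in S$. The $t_{ab}$ with $a,b\ne o$ and $\{a,b\}\not\subseteq S$ form a basis of $V_S$. It suffices to consider a functional $\chi$ that is real and positive on this basis.

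For distinct numbers $\zeta_a$, $a\ne o$, the Gaudin elements
\[
H_x:=\sum_{a\ne x,o}\frac{t_{xa}}{\zeta_x-\zeta_a},\qquad x\notin S,
\]
are linearly independent, and they commute by the relations of $\ft_X$. Fix distinct real values of $\zeta_a$ for $a\in S\setminus o$. Let the other $\zeta_x$ vary, in a fixed order, between two consecutive fixed values. On the resulting simplex, the function $\prod|\zeta_a-\zeta_b|^{\chi(t_{ab})}$, with the product taken over the basis, is positive inside and zero on the boundary. At its maximum, its logarithmic derivatives $\chi(H_x)$ vanish.
\end{proof}

\begin{lemma}\label{Layers}
Let $\fh=\fh_3\supseteq\fh_4\supseteq\cdots\supseteq\fh_m=0$ be ideals of a Lie algebra $\fh$ such that any two commuting elements of any $\fh_j/\fh_{j+1}$ are linearly dependent. Let $\psi\colon\fg_X\to\fh$ be a homomorphism that is injective on $V$.
\begin{enumerate}
\item If $3\le j=|S|<m$ and $\psi(V_S)\subseteq\fh_j$, then the image of $V_S$ in $\fh_j/\fh_{j+1}$ has dimension at least two.
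\item There are subsets $S_3\subset S_4\subset\cdots\subset S_{m-1}$ of $X$ with $|S_j|=j$ and $\psi(V_{S_j})\subseteq\fh_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be as in (1), and let $e\colon V_S\to\fh_j/\fh_{j+1}$ be the induced map. Abelian subspaces of $\fh_{j+1}$ have dimension at most $m-j-1$. Hence
\begin{equation}\label{NoAbelian}
\Ker(e)\text{ contains no abelian subspace of dimension }m-j.
\end{equation}
Together with Lemma~\ref{Gaudin}, this proves (1).

For (2), start from any three-element set. Suppose that $S=S_j$ has been constructed and $j\le m-2$. Put $M:=X\setminus S$, and write $e_{ab}:=e(t_{ab})$ whenever $t_{ab}\in V_S$. We use repeatedly that $e$ takes commuting elements to linearly dependent ones.

\emph{Case 1: $e_{xy}=0$ for all distinct $x,y\in M$.} For distinct $x,y\in M$ and any $a,b\in S$, the vectors $e_{xa}$ and $e_{yb}$ are linearly dependent. For $a=b$, this follows from $[t_{xa},t_{ya}+t_{xy}]=0$. If some such pair consisted of non-zero vectors, the image of $e$ would be a line, contrary to (1). So there is $x\in M$ such that $e_{ya}=0$ for all $y\in M\setminus x$ and all $a$. Put $S_{j+1}:=S\cup x$.

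\emph{Case 2: $e_{xy}\ne0$ for some $x,y\in M$.} The line $\ell:=\CC e_{xy}$ contains $e_{xa}+e_{ya}$ and $e_{ab}$ for all $a,b\notin\{x,y\}$. Put
\[
A:=\{a\ne x,y\mid e_{xa}\notin\ell\}=\{a\ne x,y\mid e_{ya}\notin\ell\},\qquad S':=A\cup\{x,y\}.
\]
By (1), $A$ is non-empty. Since $\sum_{a\ne x}e_{xa}=0$, it has two distinct elements $a,b$. A pair $\{c,d\}\not\subseteq S'$ is disjoint from $\{x,a\}$ or from $\{y,b\}$. So $e_{cd}$, when defined, lies both in $\ell$ and in another line. Thus
\begin{equation}\label{Support}
e_{cd}=0\quad\text{for }\{c,d\}\not\subseteq S'.
\end{equation}
For any distinct $a,b\in A$, the non-zero vectors $e_{xa}$ and $e_{yb}$ are proportional. If $|A|\ge3$, then all $e_{xa}$, $a\in A$, lie on one line other than $\ell$. This contradicts $e_{xy}=-\sum_{a\in A}e_{xa}$. Hence $|S'|=4$.

If $j=3$, then all $e_{cd}$ are defined, and \eqref{Support} gives $\psi(V_{S'})\subseteq\fh_4$. Put $S_4:=S'$ and replace $S_3$ by any three-element subset of $S'$.

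If $j\ge4$, then $|S'\cap M|\le|S\setminus S'|$. Choose a map $\nu\colon M\to S\setminus S'$ that is injective on $S'\cap M$, and order $M$. The elements
\[
Q_a:=t_{a\,\nu(a)}+\sum_{\substack{b\in M,\ b<a\\ \nu(b)=\nu(a)}}t_{ab},\qquad a\in M,
\]
commute by the relations of $\ft_X$. They are linearly independent, because forgetting $M\setminus a$ kills all of them except $Q_a$. By \eqref{Support}, they lie in $\Ker(e)$, contrary to \eqref{NoAbelian}. So Case 2 does not occur for $j\ge4$.
\end{proof}

\begin{corollary}\label{Kernels}
Let $f$ be an endomorphism of $\wh\Gamma$ with $f(\Z_n)\ne1$, and let $y\in X$.
\begin{enumerate}
\item There is a unique $x\in X$ with $f(\wh K_x)\subseteq\wh K_y$. The group $f(\wh K_x)$ is non-abelian.
\item For any $y'\ne y$, there is $x'\ne x$ with $f(\wh K_{x'})\subseteq\wh K_y\wh K_{y'}$. For every such $x'$, the image of $f(\wh K_{x'})$ in $\wh K_y\wh K_{y'}/\wh K_y$ is non-abelian.
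\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{Linear}, $f_*$ is injective on $V$. Order $X$ so that it ends with $y',y$, and let $\fh_j\subseteq\fg_X$ be the kernel of the map that forgets all but the first $j$ points. The quotients $\fh_j/\fh_{j+1}$ are completed free Lie algebras. Passing to leading terms shows that their abelian subspaces have dimension at most one. So Lemma~\ref{Layers} applies. Its part (2) provides $x$ and $x'$, with $S_{m-1}=X\setminus x$ and $S_{m-2}=X\setminus\{x,x'\}$. Its part (1) gives both non-commutativity statements. Finally, if $f_*$ mapped two different ideals $\fk_a,\fk_b$ into $\fk_y$, it would map a two-dimensional abelian subspace $\CC t_{ac}+\CC t_{bd}$ injectively into $\fk_y$, which is impossible.
\end{proof}

Thirdly, we prove that $f$ is surjective. Fix $y\ne y'$ and put
\[
N:=\wh K_y\wh K_{y'},\qquad R:=\wh K_y\cap\wh K_{y'},\qquad F:=\wh K_{y'}/R=N/\wh K_y.
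\]
The group $R$ is the closed normal closure of the basis element $T=T_{y,y'}$ of $\wh K_{y'}$. So $F$ and $R$ are free pro-$p$ groups, and $H_1(R;\FF_p)$ is the free left $\FF_p[[F]]$-module generated by the class of $T$. The action of $\wh K_y$ on this module commutes with that of $F$. By (K3), for every $g\in\wh K_y$ there is $b\in\wh K_{y'}$ such that $bg$ centralizes $T$. Hence $g$ acts on $\FF_p[[F]]$ by $w\mapsto wb^{-1}$.

Let $I^s$ be the closed powers of the augmentation ideal of $\FF_p[[R]]$. Since $R$ is free,
\begin{equation}\label{Tensor}
I^s/I^{s+1}\cong H_1(R;\FF_p)^{\wh\otimes s}\cong\FF_p[[F^s]].
\end{equation}
An element of $N$ with image $a\in F$ acts on this space by $w\mapsto\Delta(a)\,w\,\Delta(b)^{-1}$ for some $b\in F$, where $\Delta\colon F\to F^s$ is the diagonal. Let $\varepsilon$ be the augmentation of $\FF_p[[F^s]]$, and let $\mu_{y'}$ be the class of $T$ in $H_1(\wh K_y;\FF_p)$. The map from \eqref{Tensor} to the associated graded algebra of $\FF_p[[\wh K_y]]$, induced by $R\subseteq\wh K_y$, is
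\begin{equation}\label{Augmentation}
w\longmapsto\varepsilon(w)\,\mu_{y'}^{\,s}.
\end{equation}

\begin{lemma}\label{Invariants}
Let $C\subseteq N$ be a subgroup with non-abelian image in $F$. Every non-zero $C$-invariant element $w\in\FF_p[[F^s]]$ has $\varepsilon(w)\ne0$.
\end{lemma}
\begin{proof}
Let $w\mapsto w^*$ be the anti-automorphism induced by inversion. If $\Delta(a)w=w\Delta(b)$, then $ww^*$ commutes with $\Delta(a)$. So $ww^*$ commutes with $\Delta(a)$ for all $a$ in the image of $C$. The associated graded algebra of $\FF_p[[F^s]]$ is the $s$th tensor power of a free associative algebra, which is a domain. Hence $ww^*\ne0$.

Suppose that $\varepsilon(w)=0$. Then the leading term $\omega$ of $ww^*$ has positive degree. For each $a\ne1$ in the image of $C$, it commutes with the leading term of $\Delta(a)-1$, which is
\[
\sum_{i=1}^s1\otimes\cdots\otimes\lt(a)\otimes\cdots\otimes1.
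\]
We may assume that the maximal degree $d$ of $\omega$ in the first tensor factor is positive. Write the corresponding part of $\omega$ as $\sum_k\alpha_k\otimes\beta_k$, with non-zero $\alpha_k$ of degree $d$ and linearly independent $\beta_k$. The part of the commutator of degree $d+\deg\lt(a)$ in the first factor gives $[\lt(a),\alpha_1]=0$. By (L1), all the elements $\lt(a)$ commute with each other. This contradicts (L2).
\end{proof}

\begin{proposition}\label{Dichotomy}
An endomorphism $f$ of $\wh\Gamma$ with $f(\Z_n)\ne1$ is an automorphism, and there is a permutation $\tau$ of $X$ such that $f(\wh K_x)\subseteq\wh K_{\tau(x)}$ for all $x$. The same holds for $\Gamma$ and the subgroups $K_x$.
\end{proposition}
\begin{proof}
We claim that the map $y\mapsto x$ of Corollary~\ref{Kernels}(1) is injective. Otherwise, $D:=f(\wh K_x)$ lies in $R=\wh K_y\cap\wh K_{y'}$ for some $x$ and $y\ne y'$. By Corollary~\ref{Kernels}(2), $D$ is normalized by a closed subgroup $C=f(\wh K_{x'})\subseteq N$ with non-abelian image in $F$. The classes of the elements $u-1\in I^s$ with $u\in D$ form a $C$-submodule $D_s$ of \eqref{Tensor}. It is finite, because $D$ is finitely generated. A pro-$p$ group has a non-zero fixed vector in any non-zero finite $\FF_p$-module, so Lemma~\ref{Invariants} gives $D_s\cap\Ker(\varepsilon)=0$. By \eqref{Augmentation}, the leading term in $\wh K_y$ of each non-trivial element of $D$ is a multiple of a power of $\mu_{y'}$. By (L2), $D$ is abelian, contrary to Corollary~\ref{Kernels}(1). The claim follows. Let $\tau$ be the inverse permutation.

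Fix $x$, put $y:=\tau(x)$, and take generators $T_{x,x'}$ of $\wh K_x$ as in (K1). For $y':=\tau(x')$, the element $u_{y'}:=f(T_{x,x'})$ lies in $\wh K_y\cap\wh K_{y'}$. It is non-trivial, because the normal closure of $T_{x,x'}$ contains $\Z_n$ by \eqref{Faces}. Let $C$ be the image under $f$ of the centralizer of $T_{x,x'}$ in $\wh K_x\wh K_{x'}$. By (K3) and Corollary~\ref{Kernels}(2), $C$ satisfies the hypothesis of Lemma~\ref{Invariants}. Since $C$ centralizes $u_{y'}$, that lemma and \eqref{Augmentation} give
\[
\lt(u_{y'})=c(y')\,\mu_{y'}^{\,s(y')},\qquad c(y')\in\FF_p^\times,\quad s(y')\ge1.
\]
Let $s$ be the minimum of the $s(y')$. The product of the $u_{y'}$ is trivial, so
\begin{equation}\label{PowerSum}
\sum_{s(y')=s}c(y')\,\mu_{y'}^{\,s}=0.
\end{equation}
The $n$ vectors $\mu_{y'}$ span $H_1(\wh K_y;\FF_p)$, and their only linear relation is that their sum is zero. Take $n-1$ of them as a basis. If $s\ge2$, the $s$th power of the remaining one contains a mixed monomial with coefficient $\pm1$. Then the powers $\mu_{y'}^s$ are linearly independent, contrary to \eqref{PowerSum}. So $s=1$, and \eqref{PowerSum} must involve every $y'\ne y$. Hence the $u_{y'}$ span $H_1(\wh K_y;\FF_p)$, and $f(\wh K_x)=\wh K_y$.

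Thus $f$ is surjective. A finitely generated pro-$p$ group is Hopfian, so $f$ is an automorphism.

Finally, let $f$ be an endomorphism of $\Gamma$ with $f(\Z_n)\ne1$. Applying the above to its completion, we see that $f$ is injective and $f(K_x)\subseteq\Gamma\cap\wh K_{\tau(x)}=K_{\tau(x)}$. For $|X|\ge5$, every injective endomorphism of $\Gamma$ is an automorphism \cite[Corollary~2]{BM07}.
\end{proof}

We can now finish the proof of Theorem~\ref{Theorem1}. Let $f$ be an endomorphism of $\Gamma$ or $\wh\Gamma$. If $f(\Z_n)=1$, then $f$ kills all the subgroups in question. Otherwise, Proposition~\ref{Dichotomy} applies. After composing $f$ with an element of $\mathcal M$, we may assume that $\tau=\id$. By \eqref{Faces}, the restriction of $f$ to $G_{n-1}$ or $\wh G_{n-1}$ is then admissible. Lemma~\ref{Closures} and Corollary~\ref{AdmissiblePreserves} complete the proof.

\section{Proof of Theorem \ref{Theorem2}}

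We treat $G$ and $\wh G$ together and omit the hats. Let $q\ge2$, and write $[z]$ for the class of a cycle $z\in G_q$ in the abelian group $\pi_q(G)$. If all faces of $u\in G_{q+1}$ are cycles, then
\begin{equation}\label{Addition}
\sum_i(-1)^i[d_iu]=0.
\end{equation}
Indeed, the operations \eqref{Retraction} do not change this sum, and they make all faces except the zeroth one trivial.

Firstly, we compute the action of admissible endomorphisms. Such an endomorphism multiplies the class of each $g_i$ in the abelianization of $G_q$ by a scalar. Since $g_0\cdots g_q=1$, these scalars coincide. We call their common value the \emph{degree}.

\begin{lemma}\label{Degree}
An admissible endomorphism $\varphi$ of $G_q$ of degree $\lambda$ acts on $\pi_q(G)$ as multiplication by $\lambda^2$.
\end{lemma}
\begin{proof}
Let $\Phi$ be an admissible endomorphism of $G_{q+1}$, and let $z\in G_q$ be a cycle. The $i$th and $(i+1)$st faces of $\Phi(s_iz)$ are $\Phi^{(i)}(z)$ and $\Phi^{(i+1)}(z)$, and the other faces are trivial. By \eqref{Addition}, all the $\Phi^{(i)}$ act in the same way on $\pi_q(G)$. Taking $\Phi=E\varphi$, we see that $\varphi$ acts as $LE\varphi$ does. By Lemma~\ref{Extension},
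\[
(LE)^{q-1}\varphi=E^{q-1}L^{q-1}\varphi.
\]
Here $L^{q-1}\varphi$ is the $\lambda$th power map of the rank one group $G_1$. So the action of $\varphi$ depends only on $\lambda$.

It remains to consider the simplicial endomorphism $\rho_\lambda\colon c_i\mapsto c_i^\lambda$ of $G$. For $\lambda\in\ZZ$, it induces a map of degree $\lambda$ on the classifying space $S^2$ of $F[S^1]$. Let $\iota_k$ be the identity of $S^k$, and let $\eta\colon S^3\to S^2$ be the Hopf map. The Hopf invariant shows that
\[
(\lambda\iota_2)\circ\eta\simeq\eta\circ(\lambda^2\iota_3).
\]
The map $\lambda^2\iota_3$ is homotopic to a power map of the group $S^3$, so it multiplies all homotopy groups by $\lambda^2$. Since $\eta$ induces an isomorphism on $\pi_{q+1}$, the lemma holds for $\lambda\in\ZZ$. For $\lambda\in\ZZ_p$, it follows from the continuity of $\lambda\mapsto\rho_\lambda(z)$.
\end{proof}

Secondly, we compute the action of one transposition.

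\begin{lemma}[cf.\ \cite{Wu02}]\label{Sign}
For every cycle $z\in G_q$, one has $[\kappa(z)]=-[z]$.
\end{lemma}
\begin{proof}
The automorphism $\kappa$ exchanges $\Ker(d_0)$ and $\Ker(d_1)$ and preserves the other kernels, so $\kappa(z)$ is a cycle. By \eqref{FacesOfH}, the faces of $h(z)$ are $z,1,\kappa(z),1,\ldots,1$. Apply \eqref{Addition}.
\end{proof}

Finally, let $f$ and $\tau$ be as in Proposition~\ref{Dichotomy}. By (K2), the class of $f(T_{x,y})$ in the abelianization of $K_{\tau(x)}$ is a multiple of the class of $T_{\tau(x),\tau(y)}$. By (K1), the multiplier $\lambda_x$ does not depend on $y$. In the abelianization of $\Gamma$, the classes of two twists with different pairs of indices are linearly independent, as one sees by forgetting a point of one pair that is not in the other. Hence $\lambda_x=\lambda_y=:\lambda$, and $(\tau,\lambda)$ is uniquely determined by the congruences in the theorem. Since $f$ is an automorphism, $\lambda$ is a unit.

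If $\tau=\id$, then $f$ restricts to an admissible endomorphism of $G_{n-1}$ of degree $\lambda$, and it acts by $\lambda^2$. Elements of $\mathcal M$ have $\lambda=1$, so the action of $\mathcal M$ factors through the symmetric group of $X$. An element of $\mathcal M$ with permutation $(0\;1)$ restricts on $G_{n-1}$ to $\kappa\circ\varphi$, where $\varphi$ is admissible of degree one. By Lemmas~\ref{Degree} and~\ref{Sign}, it acts by $-1$. All transpositions are conjugate, so $\mathcal M$ acts by the sign. An arbitrary $f$ is the composition of an element of $\mathcal M$ and an automorphism with trivial permutation and the same $\lambda$. This proves Theorem~\ref{Theorem2}.

\begin{proof}[Proof of Corollary~\ref{Corollary1}]
For $n=3$, part (1) is computed in \cite[Sections~5 and~6]{AIM}. Let $n\ge4$. For an automorphism of $P_n$, one has $\lambda=\pm1$, so it acts by $\sgn(\tau)$. The permutations of $\Psi_{\sigma_i}$ and $w_n$ are $(i\;\;i+1)$ and $(0\;n)$. This proves (1).

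In (2), Theorem~\ref{Theorem2} shows that no other scalars occur. The trivial endomorphism realizes $0$, and $\mathcal M$ realizes $\pm1$. The group $\wh\Gamma$ is the geometric pro-$p$ fundamental group of the moduli space $M_{0,n+1}$, which is the complement of a hyperplane arrangement defined over $\QQ$. A rational base point gives an action of $\mathrm{Gal}(\overline\QQ/\QQ)$ on $\wh\Gamma$. On the abelianization, this action is given by the cyclotomic character, which takes every value in $\ZZ_p^\times$. So every $\lambda\in\ZZ_p^\times$ occurs.
\end{proof}

\section{Closing remarks}

Our arguments also characterize the group of cycles without reference to the particular maps $d_i$ and $\partial_n$.

\begin{proposition}
For $n\ge3$, the group $\Z_n$ is the intersection of the kernels of all homomorphisms $P_n\to P_{n-1}$. The group $\wh\Z_n$ is the intersection of the kernels of all homomorphisms $\wh P_n\to\wh P_{n-1}$.
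\end{proposition}
\begin{proof}
By the definition of $\Z_n$ and Lemma~\ref{Closures}, it suffices to show that every homomorphism $\wh P_n\to\wh P_{n-1}$ kills $\Z_n$. For $n=3$, the target is abelian. For $n\ge4$, by \eqref{Splitting}, it is enough to consider $f\colon\wh\Gamma_X\to\wh\Gamma_Y$ with $|Y|=m-1$. Abelian subspaces of $\fg_Y$ have dimension at most $m-4$, while $V$ contains one of dimension $m-3$. So $f_*$ is not injective on $V$, and Lemma~\ref{Linear} applies.
\end{proof}

For $n\ge4$, ``fully invariant'' cannot be improved to ``verbal'' in Theorem~\ref{Theorem1}. Indeed, $\Z_n$ and $\Bd_n$ are non-trivial, while $P_n/\Z_n$ maps onto a non-abelian free group and so satisfies no non-trivial law.

The proof of Corollary~\ref{Corollary1} shows that $\mathrm{Gal}(\overline\QQ/\QQ)$ acts on $\pi_n(S^2)\otimes\ZZ_p$, $n\ge4$, by the square of the cyclotomic character. Since $\pi_{2p}(S^2)\otimes\ZZ_p\cong\ZZ/p$, the pro-$p$ analogue of the equality $\mathrm{Im}(r_n)=\{\id,-\id\}$ fails for $n=2p$ and every prime $p\ge7$.

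Each endomorphism of the full profinite completion of $P_n$ descends to all the groups $\wh P_n$. For $n\ge4$, it therefore acts on $\pi_n(S^2)=\prod_p\pi_n(S^2)\otimes\ZZ_p$, and our theorems compute this action. They do not settle the following question.

\begin{question}
Are the closures of $\Z_n$ and $\Bd_n$ fully invariant in the full profinite completion of $P_n$?
\end{question}

\end{document}
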